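\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\mo}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Generation of singularity categories via one exact triangle]{Generation of singularity categories and annihilation of cohomology via one exact triangle}
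\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Liu, Mifune, and Otake characterized the existence of generators and strong generators of singularity categories of commutative Noetherian rings by means of cohomological annihilators of modules. We give a short, self-contained proof of their theorem, including its assertions on extension generators and point-wise strong generators. The constructions of generators all come from one exact triangle in the derived category. Syzygies are recovered at the end by taking a cokernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative Noetherian ring $R$. Iyengar and Takahashi \cite{IT2016} related the strong generation of the category $\mo(R)$ of finitely generated modules to the existence of elements that kill all high Ext modules. In \cite{IT2019}, they showed that the singularity categories $\D_{\sg}(R/\p)$ all have generators precisely when the regular loci of the domains $R/\p$ are all open. For Gorenstein local rings with an isolated singularity, Bahlekeh, Hakimian, Salarian, and Takahashi \cite{BHST} gave an annihilator criterion for strong generation.

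Dey, Liu, Mifune, and Otake \cite{DLMO} carried these results further using the \emph{cohomological annihilator} $\ca_R(M)$ of a single module $M$; cf.~\ref{def ann}. Their main theorem, \cite[Theorem 1.1]{DLMO}, reads as follows.

\begin{theorem}\label{T1} (See \ref{main-one} and \ref{main-two})
The following hold for every commutative Noetherian ring $R$.
\begin{enumerate}
\item Conditions {\rm(a)} and {\rm(b)} below are equivalent. When $\dim(R)<\infty$, they are also equivalent to {\rm(c)}.
\begin{enumerate}
\item For all primes $\p$, the category $\D_{\sg}(R/\p)$ has a generator.
\item For all primes $\p$, the ideal $\bigcap_{M\in\mo(R/\p)}\sqrt{\ca_{R/\p}(M)}$ is nonzero.
\item For all primes $\p$, the category $\mo(R/\p)$ has an extension generator.
\end{enumerate}
\item If $R$ has isolated singularities and is not regular, these are equivalent.
\begin{enumerate}
\item The category $\D_{\sg}(R)$ has a strong generator.
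\item The ring $R/\ann_R\D_{\sg}(R)$ is Artinian.
\item The ring $R/\bigcap_{M\in\mo(R)}\ca_R(M)$ is Artinian.
\item The category $\mo(R)$ has a point-wise strong generator.
\end{enumerate}
\end{enumerate}
\end{theorem}

The difficulty lies in producing generators from annihilators, and the proof in \cite{DLMO} does this in three ways. The generator in (1a) comes from the theorem of \cite{IT2019} on regular loci, which is proved by Noetherian induction. The extension generator in (1c) comes from a second induction, on the Krull dimension, that uses results of Araya, Iima, and Takahashi \cite{AIT}. The generator in (2d) comes from \cite[Theorem 3.1]{BHST}, a result in the line of Takahashi's reconstruction of modules from Koszul homology \cite{Takahashi}. This suggests:

\begin{Question}
Can all three generators be obtained from one elementary construction?
\end{Question}

We show that they can. Suppose $x$ kills $\Ext^{>s}_R(M,-)$. Let $F$ be a free resolution of $M$, and let $K(x)$ be the Koszul complex on $x$. One application of the octahedral axiom gives an exact triangle
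\[
K(x)\otimes_R M\longrightarrow M\oplus(\Omega^{s+1}M)[s]\longrightarrow F^{\geq -s}\longrightarrow;
\]
see Proposition \ref{triangle}. A single Noetherian induction with this triangle yields both (1a) and (1c). Tensoring the triangle with Koszul complexes yields (2d).

The saving comes from staying in the derived category and bounding the shifts that occur. Restriction of scalars and tensoring with a Koszul complex preserve exact triangles, so we need no change of rings results for syzygies and no reconstruction theorem. Regular loci of the rings $R/\p$ are not used either. We return to modules through one lemma on cokernels, Lemma \ref{cokernel}.

Besides basic facts on derived categories and Koszul complexes, the proof uses only two textbook theorems, recalled in \ref{local}. The individual tools have precedents, which are listed in Remarks \ref{credit-ann}, \ref{credit-one}, and \ref{credit-two}; our contribution is the shorter route through them. The separate Theorems 1.2 and 1.3 of \cite{DLMO} are not treated here.

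\section{Notation and Terminology}

All rings are commutative and Noetherian, and all modules are finitely generated. The zero ring is given Krull dimension $-1$.

\begin{chunk}\label{local}
\textbf{Regular rings and isolated singularities.}
Over a local ring, a module of finite projective dimension has projective dimension at most the Krull dimension of the ring \cite[Theorem 1.3.3]{BH}. A local ring is regular exactly when all its modules have finite projective dimension \cite[Theorem 2.2.7]{BH}. We write $\Sing(R)$ for the set of primes $\p$ with $R_\p$ not regular. The ring $R$ has \emph{isolated singularities} when all such primes are maximal.
\end{chunk}

\begin{chunk}\label{complexes}
\textbf{Complexes and syzygies.}
Complexes are indexed cohomologically, and $\D^f(R)$ is the bounded derived category of $\mo(R)$. A \emph{resolution} of $X\in\D^f(R)$ is a bounded above complex of projective modules isomorphic to $X$ in the derived category. For $x\in R$, the complex $K(x)$ is $R\xrightarrow{x}R$, placed in degrees $0$ and $1$.

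Let $F$ be a free resolution of a module $M$, in degrees $\leq0$. For $s\geq0$, the syzygy $\Omega^sM=\coker(F^{-s-1}\to F^{-s})$ is determined by $M$ up to projective summands. The subcomplex $F^{\geq-s}$ of $F$ gives an exact triangle
\begin{equation}\label{theta}
F^{\geq-s}\longrightarrow M\xrightarrow{\ \theta_s\ }(\Omega^{s+1}M)[s+1]\longrightarrow.
\end{equation}
\end{chunk}

\begin{chunk}\label{singularity}
\textbf{Singularity categories and their generators.}
The category $\D_{\sg}(R)$ is the Verdier quotient of $\D^f(R)$ by the perfect complexes. A morphism of $\D^f(R)$ vanishes in $\D_{\sg}(R)$ exactly when it factors through a perfect complex \cite[Lemma 2.1.26]{Neeman}. By \eqref{theta}, one has $M\cong(\Omega^sM)[s]$ in $\D_{\sg}(R)$. Truncating a resolution in the same way shows that every object of $\D_{\sg}(R)$ is isomorphic to a shift of a module.

For $G\in\D_{\sg}(R)$, let $\thick^1(G)$ consist of the summands of finite direct sums of shifts of $G$. For $t\geq2$, let $\thick^t(G)$ consist of the summands of objects $Y$ in exact triangles $X\to Y\to Z\to$ with $X\in\thick^{t-1}(G)$ and $Z\in\thick^1(G)$. One calls $G$ a \emph{generator} if each object lies in some $\thick^t(G)$, and a \emph{strong generator} if one $t$ serves for all objects. In both cases, a shift allows us to take $G$ to be a module.
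\end{chunk}

\begin{chunk}\label{extension}
\textbf{Extension generators and point-wise strong generators.}
For a module $G$, let $\add(G)$ consist of the summands of finite direct sums of copies of $G$. Let $|G|_t$ consist of the summands of modules that have a filtration with $t$ factors, all in $\add(G)$. For an exact sequence $0\to L\to M\to N\to0$,
\begin{equation}\label{additive}
L\in|G|_a\ \text{ and }\ N\in|G|_b\quad\Longrightarrow\quad M\in|G|_{a+b};
\end{equation}
to see this, add to $L$ and $N$ complements that make them filtered, and add both complements to $M$. In particular, $|G|_t$ agrees with the class defined recursively in \cite[Definition 5.1]{DT2014} and used in \cite{DLMO}.

The module $G$ is an \emph{extension generator} of $\mo(R)$ if there is an $s$ such that, for every module $M$, one has $\Omega^sM\in|G|_t$ for some $t$. It is a \emph{point-wise strong generator} if there is a $t$ such that, for every module $M$, one has $\Omega^sM\in|G|_t$ for some $s$.

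Short exact sequences give exact triangles, so $|G|_t\subseteq\thick^t(G)$. By \ref{singularity}, an extension generator is therefore a generator of $\D_{\sg}(R)$, and a point-wise strong generator is a strong generator of $\D_{\sg}(R)$.
\end{chunk}

\begin{chunk}\label{def ann}
\textbf{Annihilators.}
For a module $M$, let $\ca^n_R(M)$ be the ideal of elements that kill $\Ext^i_R(M,N)$ for all $i\geq n$ and all modules $N$. These ideals increase with $n$ and so stabilize; their union is $\ca_R(M)$. Dimension shifting gives $\ca_R^{s+1}(M)=\ca_R^1(\Omega^sM)$.

For $X\in\D_{\sg}(R)$, let $\ann_{\sg}(X)$ be the ideal of those $x\in R$ with $x\cdot 1_X=0$ in $\D_{\sg}(R)$. The intersection of these ideals over all $X$ is $\ann_R\D_{\sg}(R)$.
\end{chunk}

\section{Cohomological annihilators and an exact triangle}

Everything we need about $\ca_R(M)$ can be read from the morphisms $\theta_s$ in \eqref{theta}.

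\begin{lemma}\label{basic}
For a module $M$ and an integer $s\geq0$, the following hold.
\begin{enumerate}
\item $\ca_R^{s+1}(M)=\{x\in R\mid x\theta_s=0\}$.
\item $V(\ca_R(M))=\{\p\mid\pd_{R_\p}(M_\p)=\infty\}\subseteq\Sing(R)$. If $d=\dim(R)$ is finite, then $\ca_R(M)$ and $\ca_R^{d+1}(M)$ have the same radical.
\item $\ca_R(M)=\ann_{\sg}(M)$. Consequently, $\ann_R\D_{\sg}(R)=\bigcap_{M\in\mo(R)}\ca_R(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $\theta_s$ belongs to $\Ext_R^{s+1}(M,\Omega^{s+1}M)$, which gives one inclusion. For $i>s$ and a module $N$, there are no nonzero morphisms $F^{\geq-s}\to N[i]$. Hence every morphism $M\to N[i]$ factors through $\theta_s$, which gives the other.

(2) By (1), and since Ext localizes, a prime $\p$ lies outside $V(\ca_R^{s+1}(M))$ exactly when $(\theta_s)_\p=0$. By (1) over $R_\p$, this means that $\pd_{R_\p}(M_\p)\leq s$. The assertions now follow from \ref{local}.

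(3) The morphism $\theta_s$ is invertible in $\D_{\sg}(R)$, so $x\theta_s=0$ implies $x\in\ann_{\sg}(M)$. Conversely, suppose $x\cdot1_M$ factors through a perfect complex $P$. For $s\gg0$, there are no nonzero morphisms from $P$ to $N[s+1]$ for any module $N$, so $x\theta_s=0$. The last equality holds because every object of $\D_{\sg}(R)$ is a shift of a module.
\end{proof}

The next lemma produces annihilators from generators.

\begin{lemma}\label{power}
If $G$ and $M$ are modules with $M\in\thick^t(G)$, then $\ca_R(G)^t\subseteq\ca_R(M)$.
\end{lemma}

\begin{proof}
For an exact triangle $X\to Y\to Z\to$ in $\D_{\sg}(R)$, the exact sequence $\Hom(Y,X)\to\Hom(Y,Y)\to\Hom(Y,Z)$ shows that $\ann_{\sg}(X)\ann_{\sg}(Z)\subseteq\ann_{\sg}(Y)$. Also, $\ann_{\sg}$ is invariant under shifts and turns finite direct sums into intersections. Induction on $t$ gives $\ann_{\sg}(G)^t\subseteq\ann_{\sg}(X)$ for all $X\in\thick^t(G)$. Now apply Lemma \ref{basic} (3).
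\end{proof}

In the opposite direction, the following triangle will produce all our generators.

\begin{proposition}\label{triangle}
Let $F$ be a free resolution of a module $M$, and let $x\in\ca_R^{s+1}(M)$ with $s\geq0$. There is an exact triangle in $\D^f(R)$
\[
K(x)\otimes_RM\longrightarrow M\oplus(\Omega^{s+1}M)[s]\longrightarrow F^{\geq-s}\longrightarrow.
\]
\end{proposition}

\begin{proof}
The octahedral axiom for $M\xrightarrow{x}M\xrightarrow{\theta_s}(\Omega^{s+1}M)[s+1]$ gives an exact triangle $\cone(x)\to\cone(x\theta_s)\to\cone(\theta_s)\to$. Its outer terms are $(K(x)\otimes_RM)[1]$ and $F^{\geq-s}[1]$. Since $x\theta_s=0$, its middle term is $M[1]\oplus(\Omega^{s+1}M)[s+1]$. Shift by $-1$.
\end{proof}

\begin{remark}\label{credit-ann}
The statements in Lemma \ref{basic} are known; see \cite[Lemma 2.14]{IT2016} and \cite[Lemma 3.8, Propositions 3.10 and 4.2]{DLMO}. For Lemma \ref{power}, see \cite[Lemma 2.1]{Esentepe}. Applying the octahedral axiom to a zero composite is a standard device. Proposition \ref{triangle} is a derived counterpart of the exact sequence
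\[
0\to(0:_Mx)\to M\oplus\Omega M\to\Omega(M/xM)\to0
\]
for $x\in\ca^1_R(M)$, found in \cite[Remark 2.12]{IT2016}.
\end{remark}

\section{Generators and strong generators}

This section proves Theorem \ref{T1}. We begin with the passage from complexes to modules.

\begin{chunk}\label{def cokernel}
Let $G$ be a module with $R\in\add(G)$, and let $t\geq1$. For a complex $P$, put $C(P)=\coker(P^{-1}\to P^0)$. Let $\|G\|_t$ be the class of those $X\in\D^f(R)$ such that $\h^i(X)=0$ for $i<0$ and $C(P)\in|G|_t$ for some resolution $P$ of $X$.
\end{chunk}

\begin{lemma}\label{cokernel}
In the setting of \ref{def cokernel}, the following hold.
\begin{enumerate}
\item The class $\|G\|_t$ is closed under summands, and membership can be tested on any resolution. In particular, for a module $M$ and $j\geq0$, one has $M[-j]\in\|G\|_t$ if and only if $\Omega^jM\in|G|_t$.
\item If $X\to Y\to Z\to$ is an exact triangle with $X\in\|G\|_a$ and $Z\in\|G\|_b$, then $Y\in\|G\|_{a+b}$.
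\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be a summand of $Y$, possibly $Y$ itself, and let $P$ and $Q$ be any resolutions of $X$ and $Y$. There are chain maps $u\colon P\to Q$ and $v\colon Q\to P$, and a homotopy $h$, with $1_P=vu+\partial h+h\partial$. On $C(P)$, the term $\partial h$ vanishes and the term $h\partial$ factors through $P^1$. So $C(P)$ is a summand of $C(Q)\oplus P^1$. As $P^1\in\add(G)$, we get $C(P)\in|G|_t$ whenever $C(Q)\in|G|_t$. For the last assertion, note that $C(F[-j])=\Omega^jM$ for a free resolution $F$ of $M$.

(2) Clearly $\h^i(Y)=0$ for $i<0$. Let $P'$ and $P''$ be resolutions of $X$ and $Z$. Represent $Z[-1]\to X$ by a chain map $P''[-1]\to P'$. Its cone $P$ is a resolution of $Y$, and there is an exact sequence $0\to P'\to P\to P''\to0$. After deleting the terms of positive degree, the long exact cohomology sequence ends with
\[
0=\h^{-1}(Z)\to C(P')\to C(P)\to C(P'')\to0.
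\]
Now apply \eqref{additive}.
\end{proof}

\begin{chunk}\label{window}
Let $G$ be a module, and let $m\geq-1$ be an integer or $\infty$. We write $\langle G\rangle^m$ for the smallest class in $\D^f(R)$ that contains $0$ and the objects $G[i]$ for all integers $i$ with $|i|\leq m$, and is closed under isomorphisms, summands, and extensions. The last condition means that $Y$ is in the class whenever $X\to Y\to Z\to$ is exact and $X,Z$ are in it. Note that $\langle G\rangle^{m-1}[-1]\subseteq\langle G\rangle^m$ for $m\geq0$, where $\infty-1=\infty$.
\end{chunk}

The next result covers rings of finite and of infinite dimension at once.

\begin{proposition}\label{induction}
Suppose $R$ satisfies condition {\rm(1b)} of Theorem \ref{T1}. For every ideal $I$, there is an $R$-module $G$ such that $\mo(R/I)\subseteq\langle G\rangle^{\dim(R/I)}$ in $\D^f(R)$.
\end{proposition}

\begin{proof}
The case $I=R$ is trivial. By Noetherian induction, we may assume that $I$ is proper and that the assertion holds for all strictly larger ideals. Put $S=R/I$ and $e=\dim(S)$. For $0\neq f\in S$, let $G_f$ be a module that works for $S/fS$.

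Suppose first that $fg=0$ for nonzero $f,g\in S$. Every $S$-module $M$ is an extension of the $S/fS$-module $M/fM$ by the $S/gS$-module $fM$. So $G=G_f\oplus G_g$ works.

Now let $S$ be a domain. Choose $0\neq f\in\bigcap_{M\in\mo(S)}\sqrt{\ca_S(M)}$ and put $G=S\oplus G_f$. Since $\dim(S/fS)\leq e-1$, the class $\langle G\rangle^{e-1}$ contains all $S/fS$-modules. Being closed under extensions, it contains all $S$-modules killed by a power of $f$.

Let $M$ be an $S$-module. Some power $x$ of $f$ lies in $\ca_S^{s+1}(M)$ for an integer $0\leq s\leq e$. Indeed, for $e=\infty$ this is the choice of $f$, and for finite $e$ we may take $s=e$ by Lemma \ref{basic} (2). Form the triangle of Proposition \ref{triangle} over $S$, and view it in $\D^f(R)$.

Its third term is a complex of free $S$-modules in degrees $-s,\dots,0$, so it lies in $\langle G\rangle^e$. Its first term is the complex $M\xrightarrow{x}M$, which is an extension of $(M/xM)[-1]$ by $(0:_Mx)$. Both modules are killed by $x$, so the first term lies in $\langle G\rangle^e$ too. Hence so do the middle term and its summand $M$.
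\end{proof}

\begin{theorem}\label{main-one}
In Theorem \ref{T1} {\rm(1)}, one has {\rm(c)}$\Rightarrow${\rm(a)}$\Leftrightarrow${\rm(b)}. If $\dim(R)$ is finite, then also {\rm(b)}$\Rightarrow${\rm(c)}.
\end{theorem}

\begin{proof}
Fix a prime $\p$ and put $S=R/\p$.

(c)$\Rightarrow$(a): This was noted in \ref{extension}.

(a)$\Rightarrow$(b): Let the module $G$ generate $\D_{\sg}(S)$. The zero ideal is not in $\Sing(S)$, so $\ca_S(G)\neq0$ by Lemma \ref{basic} (2). By Lemma \ref{power}, this ideal is contained in $\sqrt{\ca_S(M)}$ for every $S$-module $M$.

(b)$\Rightarrow$(a): Condition (b) passes from $R$ to $S$. Proposition \ref{induction}, for the ring $S$ and its zero ideal, gives an $S$-module $G$ with $\mo(S)\subseteq\langle G\rangle^d$ in $\D^f(S)$, where $d=\dim(S)$. Every object of $\D_{\sg}(S)$ is a shift of a module, so $G$ generates $\D_{\sg}(S)$.

(b)$\Rightarrow$(c): Keep the same $G$; now $d$ is finite. Put $G'=S\oplus\bigoplus_{j=0}^{2d}\Omega^jG$, with syzygies taken over $S$. By Lemma \ref{cokernel}, the class $\bigcup_t\|G'\|_t$ contains $G[-j]$ for $0\leq j\leq2d$ and is closed under summands and extensions. It therefore contains $\langle G\rangle^d[-d]$, and so contains $M[-d]$ for every $S$-module $M$. This says that $\Omega^dM\in|G'|_t$ for some $t$.
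\end{proof}

\begin{remark}\label{credit-one}
(1) The proofs of (b)$\Rightarrow$(a) and (b)$\Rightarrow$(c) work for any nonzero quotient $S$ of $R$, including $R$ itself. They also give the syzygy degree $d=\dim(S)$ that is obtained in \cite[Section 5]{DLMO}.

(2) The induction in Proposition \ref{induction} follows the pattern of the proof of \cite[Theorem 1.1]{IT2019}. The difference is the bound on the shifts, which makes the second induction of \cite{DLMO} unnecessary. Generation with a bounded range of shifts is prominent in Neeman's work \cite{Neeman2021}. The cokernels in \ref{def cokernel} are the syzygies of complexes of Avramov and Iyengar \cite{AI}; see also Wei \cite{Wei}.
\end{remark}

\begin{theorem}\label{main-two}
If $R$ has isolated singularities and is not regular, then the four conditions in Theorem \ref{T1} {\rm(2)} are equivalent.
\end{theorem}

\begin{proof}
Put $I=\bigcap_{M\in\mo(R)}\ca_R(M)$. This ideal is proper: otherwise all modules would have finite projective dimension, and $R$ would be regular.

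(b)$\Leftrightarrow$(c): The two rings are equal by Lemma \ref{basic} (3).

(d)$\Rightarrow$(a): This was noted in \ref{extension}.

(a)$\Rightarrow$(c): Let $\D_{\sg}(R)=\thick^t(G)$ for a module $G$. Lemma \ref{power} gives $\ca_R(G)^t\subseteq I$. Hence $V(I)\subseteq V(\ca_R(G))\subseteq\Sing(R)$ by Lemma \ref{basic} (2). So all primes of $R/I$ are maximal, and $R/I$ is Artinian.

(c)$\Rightarrow$(d): Write $I=(x_1,\dots,x_n)$ and $J=\sqrt I$, and choose $\ell\geq1$ with $J^\ell\subseteq I$. The ring $k=R/J$ is a finite product of fields. Put
\[
G=R\oplus\bigoplus_{i=0}^n\Omega^ik,\qquad K_0=R,\qquad K_j=K(x_1)\otimes_R\cdots\otimes_RK(x_j).
\]
Given a module $M$, choose $s$ with $I\subseteq\ca_R^{s+1}(M)$ and put $N=\Omega^sM$. Then $I\subseteq\ca_R^1(N)$. We show that $N\in|G|_{(n+1)\ell+n}$, which proves (d).

The Koszul complex $K_n\otimes_RN$ lives in degrees $0,\dots,n$, and its cohomology is killed by $I$. The $J$-adic filtration of each cohomology module has $\ell$ factors, all in $\add(k)$. Moreover, $k'[-i]\in\|G\|_1$ for $k'\in\add(k)$ and $0\leq i\leq n$. Apply Lemma \ref{cokernel} (2) to these filtrations and then to the canonical truncation triangles. This gives
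\[
K_n\otimes_RN\in\|G\|_{(n+1)\ell}.
\]

Let $F$ be a free resolution of $N$, and let $0\leq j<n$. Take the triangle of Proposition \ref{triangle} for $N$ and $x_{j+1}\in\ca^1_R(N)$, and tensor it with the bounded free complex $K_j$. The result is an exact triangle
\[
K_{j+1}\otimes_RN\longrightarrow K_j\otimes_R(N\oplus\Omega N)\longrightarrow K_j\otimes_RF^0\longrightarrow.
\]
The third term is a complex of free modules in degrees $\geq0$, so it lies in $\|G\|_1$. By Lemma \ref{cokernel}, if $K_{j+1}\otimes_RN\in\|G\|_t$, then $K_j\otimes_RN\in\|G\|_{t+1}$. Descending from $j=n-1$ to $j=0$ gives $N\in\|G\|_{(n+1)\ell+n}$, that is, $N\in|G|_{(n+1)\ell+n}$.
\end{proof}

\begin{remark}\label{credit-two}
Building a module from its Koszul homology is an idea of Takahashi \cite{Takahashi}. Up to its summands $R$ and $k$, the module $G$ above is the one used in \cite{DLMO}. Koszul objects were used to bound dimensions of singularity categories by Dao and Takahashi \cite{DT2015}, Liu \cite{Liu}, and Dey and Mifune \cite{DM}. Arguments inside $\D_{\sg}(R)$ allow arbitrary shifts, whereas (d) allows only finitely many syzygies of a fixed module. The triangles above stay in degrees $0,\dots,n$, which is why they give (d) directly.
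\end{remark}

\end{document}
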